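\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Optimal large time heat kernel inequalities on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the best coefficient $K_p(t)$ in the inequality $|\nabla P_tf|^p\le K_p(t)P_t|\nabla f|^p$, where $1<p<\infty$ and $P_t$ is the heat semigroup of a hypoelliptic sum of squares of left invariant vector fields on a connected Lie group. The coefficient is known to be bounded under polynomial volume growth, and at most exponential in general.

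It is shown that $K_p(t)\le C(1+t)$ on every amenable group, while $K_p(t)$ grows exponentially on every non-amenable group. Exponential volume growth forces $K_p(t)$ to be at least of order $t^{(3-p)/2}$, $t^{1/2}\log t$ or $t^{1/2}$, according as $p<2$, $p=2$ or $p>2$. For every $p$, both the upper and the lower bound are attained by solvable groups. On every amenable group of exponential growth, the $L^p$ Poincar\'e constant of the heat kernel measure has exact order $t^{(p+1)/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X_1,\dots,X_k$ be vector fields satisfying H\"ormander's condition. Put $\nabla=(X_1,\dots,X_k)$, and let $P_t$ be the semigroup generated by $\frac12\sum X_i^2$. The subject of this paper is the dependence on time in the inequality
\begin{equation}\label{e:Ip}
|\nabla P_tf|^p\le K_p(t)\,P_t|\nabla f|^p. \tag{$I_p$}
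\end{equation}
In Riemannian geometry, a Ricci lower bound yields \eqref{e:Ip} with an exponential coefficient \cite{BE}. No such curvature bound is available for degenerate operators.

Driver and Melcher \cite{DM} obtained \eqref{e:Ip} for $p>1$ on the Heisenberg group. Melcher \cite[Theorem 1.8]{M} then proved, for left invariant fields and $1<p<\infty$, that $K_p(t)$ is finite on every Lie group and bounded on nilpotent groups. Outside the nilpotent case, her argument gives no control in $t$. The endpoint $p=1$ was reached by Li \cite{Li} on the Heisenberg group (see also \cite{BBBC}), by Eldredge \cite{El} and Hu and Li \cite{HL} on H-type groups, and by Mao and Zhang \cite{MZ} on further groups of step two.

The strongest general result is due to Baudoin and Yang \cite{BY}. It gives $K_1(t)\le Ce^{Ct}$ on every connected Lie group, and $K_1(t)\le C$ under polynomial volume growth. Since $K_p\le K_1^p$, the same holds for all $p$. This leaves the groups of exponential growth. For which of them is an exponential coefficient necessary, and what is the best that can be said for the others? These questions are answered below in the whole range $1<p<\infty$ of Melcher's theorem.

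\subsection{Statement of results}
Let $G$ be a connected Lie group with identity $e$, and let $X_1,\dots,X_k$ generate its Lie algebra $\g$. Regard the $X_i$ as left invariant vector fields, and set $L=\sum X_i^2$ and $P_t=e^{tL/2}$. Then
\[
P_tf(x)=\int_G f(xg)\,d\mu_t(g),\qquad d\mu_t=p_t(g)\,dg,
\]
where $dg$ is right Haar measure.

\begin{notation}
Fix $p\in(1,\infty)$, with conjugate exponent $q$. Let $K_p(t)$ and $\Lambda_p(t)$ be the best constants, over $f\in C_c^\infty(G)$, in \eqref{e:Ip} and in
\[
\int_G|f-\mu_t(f)|^p\,d\mu_t\le\Lambda_p(t)\int_G|\nabla f|^p\,d\mu_t,
\]
respectively. Put
\[
\omega_p(t)=\begin{cases}t^{(3-p)/2},&1<p<2,\\ t^{1/2}\log t,&p=2,\\ t^{1/2},&2<p<\infty.\end{cases}
\]
Positive constants $c,C$ may depend on $G$, the $X_i$ and $p$, and may change from line to line. For functions of $t$, the symbol $\asymp$ means comparability for all large $t$.
\end{notation}

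\begin{thm}\label{t:main}
Let $1<p<\infty$.
\begin{enumerate}
\item If $G$ is amenable, then $K_p(t)\le C(1+t)$ for all $t>0$.
\item If $G$ is amenable and has exponential growth, then $K_p(t)\ge c\,\omega_p(t)$ for large $t$.
\item If $G$ is not amenable, then $e^{ct}\le K_p(t)\le e^{Ct}$ for large $t$.
\end{enumerate}
Consequently, $K_p$ is bounded if and only if $G$ has polynomial growth, and $K_p(t)=O(t)$ as $t\to\infty$ if and only if $G$ is amenable.
\end{thm}

Part (1) applies in particular to every solvable group. Neither (1) nor (2) can be improved, for any $p$.

\begin{thm}\label{t:sharp}
Let $1<p<\infty$.
\begin{enumerate}
\item On the split oscillator group, consisting of the real matrices
\[
\begin{pmatrix}1&v&w\\0&e^z&y\\0&0&1\end{pmatrix},
\]
with $X_1=\partial_z+v\partial_v$, $X_2=e^z\partial_y+v\partial_w$ and $X_3=\partial_v$, one has $K_p(t)\asymp t$.
\item On $\R^2\rtimes\R$, with the fields $\partial_z$, $e^z\partial_{y_1}$, $e^z\partial_{y_2}$, one has $K_p(t)\asymp\omega_p(t)$.
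\end{enumerate}
\end{thm}

Thus the order of $K_p$ varies among amenable groups of exponential growth. Where an arbitrary such group lies between the two extremes is not determined here. The Poincar\'e constant, by contrast, has a single order on the whole class.

\begin{thm}\label{t:poinc}
If $G$ is amenable and has exponential growth, then
\[
\Lambda_p(t)\asymp t^{(p+1)/2},\qquad 1<p<\infty.
\]
If $G$ is not amenable, then $e^{ct}\le\Lambda_p(t)\le e^{Ct}$ for large $t$.
\end{thm}

The linear bound $\Lambda_2(t)\le Ct$, proved for nilpotent groups in \cite{M}, therefore holds exactly for the groups of polynomial growth. It was suggested in \cite{M} that it might hold on all Riemannian manifolds. On the unimodular group Sol, a left invariant orthonormal frame makes $L$ the Laplace--Beltrami operator, and the true order is $t^{3/2}$.

The proof rests on Proposition \ref{p:minor}: a translation of length $r$ in the exponential radical changes $\mu_t$ only on mass $O(r/\sqrt t)$. As in \cite{M}, the tool is a Malliavin covariance matrix. Here its inverse is controlled through the increments of its logarithmic determinant. Section \ref{s:upper} deduces that the logarithmic gradient of $p_t$ has $L^q$ norm $O(t^{-1/(2q)})$, and then that $\Lambda_p(t)=O(t^{(p+1)/2})$. H\"older's inequality combines these into the linear bound. Section \ref{s:lower} contains the lower bounds and the two examples.

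\section{Brownian motion on $G$}

\subsection{Review of heat kernel estimates}
Let $\xi$ solve $d\xi_t=\sum X_i(\xi_t)\circ db_t^i$ with $\xi_0=e$, so that $\xi_t$ has law $\mu_t$. Its filtration is $(\mathcal F_t)$. Write $|g|$ for the Carnot--Carath\'eodory distance from $e$ to $g$. The following facts are standard; see \cite{VSC}.

The measure $\mu_t$ is invariant under inversion, $p_1(g)\ge ce^{-C|g|^2}$, and $\sup_{s\le1}|\xi_s|$ has a Gaussian tail. For bounded times, $p_t$ and its derivatives have Gaussian upper bounds, which justify the integrations by parts below. For bounded $F$, the local Harnack inequalities give
\begin{align}
|\nabla P_tF|&\le Ct^{-1/2}P_{2t}|F|&&(t\le1),\label{e:H1}\\
P_t|F|(x)&\le C_rP_{t+1}|F|(e)&&(t\ge1,\ |x|\le r).\label{e:H2}
\end{align}
The volume $V(r)$ of $\{|g|\le r\}$ is doubling for $r\le1$. A group of polynomial growth is unimodular and doubling at all radii, and for all $t>0$ it satisfies
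\begin{equation}\label{e:gauss}
cV(\sqrt t)^{-1}e^{-C|g|^2/t}\le p_t(g)\le CV(\sqrt t)^{-1}e^{-c|g|^2/t}.
\end{equation}

\begin{thm}[Baudoin--Yang]\label{t:BY}
On every connected Lie group, $K_1(t)\le Ce^{Ct}$. Under polynomial growth, $K_1(t)\le C$.
\end{thm}

The second assertion is \cite[Theorem E]{BY}. The first is the implication (iii)$\Rightarrow$(v) of \cite[Theorem C]{BY}, iterated in time. Its hypotheses are local doubling and the bound $\|\nabla P_tF\|_\infty\le Ct^{-1/2}\|F\|_\infty$ for $t\le1$, which follows from \eqref{e:H1}.

Let $\mathcal A$ be the class of bounded smooth $f$ with $\nabla f$ bounded. By cutting off, the inequalities defining $K_p$ and $\Lambda_p$ extend to $\mathcal A$. In particular, upper bounds pass from the universal cover of $G$ to $G$.

Define $\psi_t:G\to\R^k$ and $\sigma_q(t)$ by
\[
\nabla P_tf(e)=\int f\psi_t\,d\mu_t,\qquad\sigma_q(t)=\|\psi_t\|_{L^q(\mu_t)}.
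\]
Symmetry and left invariance of $P_t$ give $\psi_t(g^{-1})=\nabla\log p_t(g)$. Thus $\sigma_q(t)$ is also the $L^q(\mu_t)$ norm of $\nabla\log p_t$. Since $\mu_t(\psi_t)=0$, H\"older's inequality and left invariance yield
\begin{equation}\label{e:product}
K_p(t)\le\sigma_q(t)^p\Lambda_p(t).
\end{equation}

\begin{lem}\label{l:soft}
With $K^*=\sup_{s\le t}K_1(s)$,
\[
\sigma_q(t)\le CK^*t^{-1/2}\quad\text{and}\quad\Lambda_p(t)\le C(K^*)^pt^{p/2}.
\]
\end{lem}

\begin{proof}
Let $S^2=\int_0^t|\nabla P_{t-s}f|^2(\xi_s)\,ds$. By It\^o's formula and the Burkholder--Davis--Gundy inequalities, $\|S\|_p$ is comparable to $\|f(\xi_t)-\mu_t(f)\|_p$. Averaging the inequality
\[
|\nabla P_tf|(e)\le K^*\E|\nabla P_{t-s}f|(\xi_s)
\]
over $s$ gives $|\nabla P_tf|(e)\le K^*t^{-1/2}\E S$. The first bound follows by duality. Also $S\le K^*\sqrt t\sup_s\E[\,|\nabla f|(\xi_t)\mid\mathcal F_s]$, and Doob's inequality gives the second.
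\end{proof}

\subsection{Exponential radical}\label{s:radical}
The group $G$ is amenable exactly when the quotient of $\g$ by its radical is of compact type. It has polynomial growth exactly when every $\ad X$ has imaginary spectrum, and otherwise its growth is exponential \cite{G73,J}. Both conditions depend only on $\g$.

\emph{From here through Section \ref{s:lowam}, unless stated otherwise, $G$ is simply connected, amenable, and of exponential growth.}

In an irreducible real representation, the image of $\g$ is the sum of a compact semisimple algebra and a center acting by real or complex scalars. For a suitable inner product, each $g$ therefore acts as $e^{\alpha(g)}$ times an orthogonal map, where $\alpha:G\to\R$ is a homomorphism. The homomorphisms arising from composition factors of $\Ad$, together with $0$, will be called \emph{weights}. Their differentials are denoted by the same letters.

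Choose $T\in\g$ such that distinct weights take distinct values at $T$, and $|\alpha(T)|\ge1$ for $\alpha\ne0$. Let $\g_\alpha$ be the spectral subspace of $\ad T$ for the eigenvalues of real part $\alpha(T)$. Let $\fe$ be the subalgebra generated by the $\g_\alpha$ with $\alpha\ne0$.

Since $\g=\g_0+\fe$ and $[\g_0,\g_\alpha]\subset\g_\alpha$, the subalgebra $\fe$ is an ideal. For the same reason, the image $W_\alpha$ of $\g_\alpha$ in $\fe/[\fe,\fe]$, for $\alpha\neq0$, is a submodule. All its composition factors have weight $\alpha$. Modulo the nilradical, $\g$ is the sum of an abelian and a compact algebra, so $\fe$ lies in the nilradical.

Hence $E=\exp\fe$ is a closed, normal, simply connected nilpotent subgroup, and $\bar G=G/E$ has polynomial growth. A bar will denote projection to $\bar G$. Since $\fe\subset[\g,\g]$, all continuous homomorphisms $G\to\R$ vanish on $E$. The group $E$ is the exponential radical of Guivarc'h \cite{G80} and Osin \cite{O}, to whom part (i) below goes back. Fix a Euclidean norm $\|\cdot\|$ on $\g$.

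\begin{lem}\label{l:alg}
\begin{enumerate}
\item[(i)] For $V\in\fe$, $\|V\|\le e^{C(1+|\exp V|)}$ and $|\exp V|\le C\log(2+\|V\|)$.
\item[(ii)] If $g_j=\gamma_1\cdots\gamma_j$, then
\[
\log\|\Ad g_n\|\le C\Big(\log(n+1)+\max_{j\le n}|\gamma_j|+\max_{j\le n,\,\alpha}|\alpha(g_j)|\Big).
\]
\item[(iii)] On $W_\alpha$, $\|(\Ad g)^{-1}\|\le C(1+|g|)^Ce^{-\alpha(g)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Ado's theorem gives a representation $\pi$, faithful on $\g$, in which $\fe$ acts nilpotently. Then $\pi(V)$ is a fixed polynomial in $\pi(\exp V)$, and $\|\pi(g)\|\le e^{C|g|}$. This proves the first bound.

For $V\in\g_\alpha$ with $\alpha\neq0$, conjugation by $\exp(sT)$ with a suitable $|s|\le C\log(2+\|V\|)$ brings $V$ into the unit ball. This proves the second bound for such $V$. A general $\exp V$ is a product of boundedly many such exponentials, with arguments of norm at most $C(1+\|V\|)^C$. To obtain this product, remove the layers of the lower central series one at a time by iterated group commutators.

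(ii) Using a composition series, split each $\Ad\gamma_j$ into its block diagonal and strictly triangular parts, and expand the product. A nonzero term has fewer than $\dim\g$ triangular factors, each of norm at most $Ce^{C|\gamma_j|}$. Each run of diagonal factors has norm at most $C\exp(2\max|\alpha(g_j)|)$. There are at most $(n+1)^{\dim\g}$ such terms.

(iii) Apply the same expansion to $e^{-\alpha}\Ad$ on $W_\alpha$, writing $g^{-1}$ as a product of at most $1+|g|$ elements of length at most one.
\end{proof}

For random walks, diffusive behavior on these groups is known; see \cite{Th,BTZ} and the references there. The same distortion argument gives the form needed here.

\begin{lem}\label{l:diff}
For $t\ge1$, $\E|\xi_t|^2\le Ct$. For every $a>0$,
\[
\liminf_{t\to\infty}\PP\Big(\sup_{s\le t}|\xi_s|<a\sqrt t\Big)>0.
\]
\end{lem}

\begin{proof}
Let $\rho$ be the larger of $\sup_{s\le t}|\bar\xi_s|$ and $\max_{0\le i\le t}\sup_{s\le1}|\xi_i^{-1}\xi_{i+s}|$. The second quantity has $L^2$ norm $O(\log(2+t))$.

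Given $s\le t$, let $x_0=e,x_1,\dots,x_n=\xi_s$ be the positions at the integer times before $s$ and at $s$. Choose $y_i\in x_iE$ with $|y_i|\le\rho$ and $y_0=e$. The elements $c_i=y_{i-1}x_{i-1}^{-1}x_iy_i^{-1}$ lie in $E$ and have length at most $3\rho$, and $\xi_s=c_1\cdots c_ny_n$. By Lemma \ref{l:alg}(i) and nilpotency, $\|\log(c_1\cdots c_n)\|\le (n+1)^Ce^{C(1+\rho)}$. Hence
\[
\sup_{s\le t}|\xi_s|\le C(\rho+\log(2+t)).
\]

It remains to treat $\bar\xi$. The bound $\E\sup_{s\le t}|\bar\xi_s|^2\le Ct$ follows from \eqref{e:gauss} and Ottaviani's inequality. By doubling, the ball of radius $r/2$ in $\bar G$ has first Dirichlet eigenvalue at most $C/r^2$. The killed semigroup is symmetric, so its $L^\infty$ norm is at least its $L^2$ norm. Left invariance now gives $\PP(\sup_{s\le t}|\bar\xi_s|\le r)\ge e^{-Ct/r^2}$.
\end{proof}

\subsection{Covariance matrix}\label{s:cov}
Let $\gamma_1,\gamma_2,\dots$ be independent and identically distributed in $G$. Assume that $|\gamma_1|$ has all moments, and that every nonzero continuous homomorphism $G\to\R$ has mean zero and positive variance at $\gamma_1$. Let $u_1,u_2,\dots$ be independent standard Gaussian vectors in $\fe$, independent of the $\gamma_i$. Integration in the $u_i$ alone is denoted by $\E_u$. In this subsection $\Ad$ acts on $\fe$.

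Put $A_i=\Ad(\gamma_1\cdots\gamma_i)$, with $A_0=I$, and
\begin{align*}
\Phi_m&=\exp(A_0u_1)\cdots\exp(A_{m-1}u_m)\in E,\\
Y_m&=\exp(u_1)\gamma_1\cdots\exp(u_m)\gamma_m=\Phi_m\gamma_1\cdots\gamma_m.
\end{align*}
The derivative of $\Phi_m$ in $u_i$, right translated to the identity, is
\[
B_i=\Ad(Y_{i-1})J(u_i),\qquad J(u)=\sum_{j\ge0}\frac{(\ad u)^j}{(j+1)!}.
\]

\begin{notation}
With $\adj$ denoting the adjugate matrix, set
\[
Q_m=\sum_{i=1}^mB_iB_i^\top,\qquad\mathcal V_m=\E_u\det Q_m,\qquad
\eta_m=\Big(\frac{\E_u\tr\adj Q_m}{\mathcal V_m}\Big)^{1/2}.
\]
\end{notation}

Since $\det B_1=1$, one has $\mathcal V_m\ge1$. By nilpotency, the entries of $B_i$ are polynomials in $u$ whose total degree is bounded independently of $i$.

Let $D$ be the gradient in $u$ and $D^*$ its Gaussian adjoint. A nonzero polynomial $P$ and a polynomial vector field $H$, of degree at most $n$, satisfy
\begin{equation}\label{e:poly}
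\begin{gathered}
\|P\|_2+\|DP\|_2\le C\|P\|_1,\qquad\|D^*H\|_2\le C\|H\|_2,\\
\PP(|P|\le\epsilon\|P\|_1)\le C\epsilon^{1/n}.
\end{gathered}
\end{equation}
Here $C$ depends on $n$ and not on the number of variables. The first line follows from hypercontractivity and the Hermite expansion. The second is the Carbery--Wright inequality \cite{CW}. Their use with a regularized determinant in the next proof follows Nourdin and Poly \cite{NP}.

\begin{lem}\label{l:smooth}
Let $\zeta\in E$ be independent of the $u_i$ and $\gamma_i$, with a fixed density $\chi\in C_c^\infty(E)$. Let $\ell_m$ be the density of $\zeta\Phi_m$ given the $\gamma_i$. For $\rho\ge1$,
\[
\int_E\sup_{\|V\|\le\rho}|\ell_m(\exp(V)y)-\ell_m(y)|\,dy\le C\rho^C\eta_m^c,
\]
with constants independent of $m$ and of the $\gamma_i$.
\end{lem}

\begin{proof}
Drop the index $m$, and let $\hat V$ be the right invariant field of a unit vector $V\in\fe$. Put
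\[
B=(B_1,\dots,B_m),\qquad\Delta=\det Q/\mathcal V,\qquad H=B^\top(\adj Q)V/\mathcal V.
\]
Then $\E_u\Delta=1$, $BH=\Delta V$, and $\|H\|^2=\Delta\langle(\adj Q)V,V\rangle/\mathcal V$. By \eqref{e:poly}, $\|H\|_2+\|D^*H\|_2\le C\eta$.

Suppose that $F$ and its first right invariant derivatives are bounded by one. Gaussian integration by parts gives
\[
\E_u\hat VF(\Phi)=\E_u\Big[\frac{\epsilon\,\hat VF(\Phi)}{\Delta+\epsilon}\Big]
+\E_u\Big[F(\Phi)\Big(\frac{D^*H}{\Delta+\epsilon}+\frac{\langle H,D\Delta\rangle}{(\Delta+\epsilon)^2}\Big)\Big].
\]
For $0<\epsilon\le1$, the right side is at most $C(\epsilon^c+\eta\epsilon^{-2})$ in modulus. Taking $\epsilon=\eta^{1/3}$ yields
\begin{equation}\label{e:ibp}
|\E_u\hat VF(\Phi)|\le C\eta^c
\end{equation}
when $\eta\le1$. For $\eta>1$ this is trivial.

Now let $f\in C_c^\infty(E)$ with $|f|\le1$, and let $V_1,\dots,V_j$ belong to an orthonormal basis $(Z_a)$ of $\fe$. Write $\Ad(x)^{-1}V_1=\sum c_a(x)Z_a$. Then
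\[
\int(\hat V_1\cdots\hat V_jf)\,\ell=\sum_a\E_u\hat Z_aF_a(\Phi),\qquad
F_a(y)=\int(\hat V_2\cdots\hat V_jf)(xy)\,c_a(x)\chi(x)\,dx.
\]
Integration by parts in $x$ bounds $F_a$ and its first right invariant derivatives independently of $f$. Let $\Sigma$ be the sum of the moduli of the right invariant derivatives of $\ell$ of orders $1$ through $\dim\fe+1$. By \eqref{e:ibp} and duality, $\int\Sigma\le C\eta^c$.

Sobolev embedding on a fixed bounded neighborhood $U$ of $e$ gives
\[
\sup_{\|V\|\le\rho}|\ell(\exp(V)y)-\ell(y)|\le C\rho\int_{U\exp\{\|V\|\le\rho\}}\Sigma(xy)\,dx.
\]
The domain of integration has volume at most $C\rho^C$. Integrating in $y$ completes the proof.
\end{proof}

To estimate $\eta_m$, consider the covariance of an initial block of $S$ steps, viewed from the end of the block:
\[
\check Q_S=\Ad(Y_S)^{-1}Q_S\,(\Ad(Y_S)^{-1})^\top.
\]

\begin{lem}\label{l:block}
For all large $S$, $\PP\big(\E_u\check Q_S\ge e^{3\sqrt S}I\big)\ge c$.
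\end{lem}

\begin{proof}
Put $\check g_j=\gamma_S^{-1}\cdots\gamma_{S+1-j}^{-1}$, $\check A_j=\Ad\check g_j$ and $w_j=-u_{S+1-j}$. Since $e^{-\ad u}J(u)=J(-u)$,
\[
\check Q_S=\sum_{j=1}^S\check B_j\check B_j^\top,\qquad
\check B_j=e^{\ad(\check A_1w_1)}\cdots e^{\ad(\check A_{j-1}w_{j-1})}\check A_jJ(w_j).
\]
Let $\fe=\fe^1\supset\dots\supset\fe^{n+1}=0$ be the lower central series. Constants $7\le a_1\le\dots\le a_n$ will be chosen below. Divide $[0,1]$ into $n$ consecutive intervals. Take a continuous $\varphi$, with $\varphi(0)=0$, which on the $r$th interval stays in $[-a_r,a_r]$ and makes $r$ full oscillations between the two extremes.

By Donsker's theorem, the rescaled walk $(\alpha(\check g_j))_\alpha$ converges to a nondegenerate Brownian motion on the space $\{(\alpha(X))_\alpha:X\in\g\}$. So for large $S$, with probability at least $c$,
\[
|\alpha(\check g_j)-\sqrt S\,\varphi(j/S)\alpha(T)|\le\sqrt S\quad\text{and}\quad|\gamma_j|\le\sqrt S
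\]
for all $j\le S$ and all weights $\alpha$. Work on this event.

Fix $\omega\in\fe$. Let $N^2=\langle\E_u\check Q_S\,\omega,\omega\rangle$, and let $b_r$ be the norm of the orthogonal projection of $\omega$ on $\fe^r$. Modulo $\fe^{r+1}$, the space $\fe^r$ is spanned by finitely many fixed brackets
\[
Z=[V_1,[\dots,[V_{r-1},V_r]]],\qquad V_l\in\g_{\alpha_l},\quad\alpha_l\ne0.
\]
For such a bracket, choose $j_1<\dots<j_r$, with $j_l/S$ in the $r$th interval, so that $\alpha_l(\check g_{j_l})\ge(a_r-2)\sqrt S$. Lemma \ref{l:alg}(iii) provides $v_l\in\fe$ with
\[
\|v_l\|\le e^{-(a_r-3)\sqrt S},\qquad\check A_{j_l}v_l\equiv V_l\pmod{\fe^2}.
\]
Let $Z'$ be the same bracket formed from the vectors $\check A_{j_l}v_l$. Then $Z-Z'\in\fe^{r+1}$. By Lemma \ref{l:alg}(ii), $\|Z-Z'\|\le e^{Ca_r\sqrt S}$, with $C$ independent of the $a_i$.

The polynomial $w\mapsto\langle\omega,\check B_{j_r}v_r\rangle$ has $L^2$ norm at most $N\|v_r\|$. Differentiating it at $0$ in the directions $w_{j_l}=v_l$, $l<r$, gives $\langle\omega,Z'\rangle$. Its Hermite expansion has bounded degree and at most $CS^C$ terms, so
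\[
|\langle\omega,Z'\rangle|\le CS^Ce^{-(a_r-3)\sqrt S}N.
\]
Consequently there is $C_1\ge1$, independent of the $a_i$, such that for large $S$
\[
b_r\le e^{-(a_r-4)\sqrt S}N+e^{C_1a_r\sqrt S}b_{r+1}.
\]
Choose $a_r=7+C_1(a_1+\dots+a_{r-1})$. Since $b_{n+1}=0$, iteration gives $\|\omega\|=b_1\le ne^{-3\sqrt S}N$, which proves the lemma.
\end{proof}

The next argument is modeled on the use of entropy increments for random walks \cite{KV,BDKY}. The role of the entropy is played by $\E\log\mathcal V_m$.

\begin{prop}\label{p:eta}
For $M\ge1$ and $r\ge0$,
\[
\PP\Big(\min_{m\le M}\eta_m>e^{-r}\Big)\le\frac{C(1+r)}{\sqrt M}.
\]
\end{prop}

\begin{proof}
Let $h_m=\E\log\mathcal V_m$. By nilpotency,
\[
\log\mathcal V_m\le C\Big(\log(m+1)+\max_{0\le j<m}\log\|A_j\|\Big).
\]
Lemma \ref{l:alg}(ii) and Doob's inequality therefore give $0\le h_m\le C\sqrt m$.

Let a prime denote a shift of all indices by $S$. Then
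\[
\det Q_{S+m}=(\det A_S)^2\det(\check Q_S+Q_m').
\]
Positive semidefinite matrices satisfy $\det(M_1+M_2)\ge\det M_2+\tr(M_1\adj M_2)$. The matrices $\check Q_S$ and $Q_m'$ depend on disjoint sets of variables. Thus, if $\kappa$ is the least eigenvalue of $\E_u\check Q_S$,
\[
\mathcal V_{S+m}\ge(\det A_S)^2\,\mathcal V_m'\,\big(1+\kappa(\eta_m')^2\big).
\]
Here $\E\log\det A_S=0$, and $\kappa$ is independent of $\eta_m'$. For large $r$ and $S=\lceil r^2\rceil$, Lemma \ref{l:block} implies
\[
h_{S+m}-h_m\ge cr\,\PP(\eta_m>e^{-r}).
\]
One may assume $r\le\sqrt M$. The sum of the left side over $m\le M$ is then at most $h_{M+1}+\dots+h_{M+S}\le CS\sqrt M$. So some $m\le M$ has $\PP(\eta_m>e^{-r})\le Cr/\sqrt M$. Small $r$ follows by monotonicity.
\end{proof}

\subsection{Minorization}

\begin{prop}\label{p:minor}
For $r,t\ge1$ there is a measure $\nu\ge0$, of mass at least $1-Cr/\sqrt t$, such that $\nu\le\delta_n*\mu_t$ for all $n\in E$ with $|n|\le r$. In particular, for $n\in E$ and $t\geq1$,
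\begin{equation}\label{e:TV}
\|\delta_n*\mu_t-\mu_t\|_{TV}+\|\mu_t*\delta_n-\mu_t\|_{TV}\le\frac{C(1+|n|)}{\sqrt t}.
\end{equation}
\end{prop}

\begin{proof}
One may assume that $t$ is large. Let $\lambda$ be the law of $\exp u_1$, and let $\mu'$ be normalized right Haar measure on the unit ball. Left translations by $E$ preserve $dg$. By Lemma \ref{l:alg}(i), the density of $\chi*\lambda*\mu'$ at $g$ is therefore at most
\[
C(\chi*\lambda)\{n:|n|\ge|g|-1\}\le C\exp(-ce^{c|g|})\le Cp_1(g).
\]
Hence $\mu_1=\theta\,\chi*\lambda*\mu'+(1-\theta)\mu''$ for some $\theta\in(0,1)$ and some probability measure $\mu''$.

As in Nummelin's splitting \cite{Nu}, generate the unit increments of $\xi$ by tossing independent coins with success probability $\theta$. Their product takes the form
\[
\gamma_0\,\zeta\exp(u_1)\gamma_1\exp(u_2)\gamma_2\cdots.
\]
Here $\gamma_0$ is the product of the increments before the first success, and $\zeta$ has density $\chi$. Each $\gamma_i$ with $i\ge1$ is the product of a $\mu'$ variable, a geometric number of $\mu''$ variables, and the next $\chi$ variable. All the displayed factors are independent, and their lengths have all moments.

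For a nonzero continuous homomorphism $\alpha:G\to\R$, the variable $\alpha(\gamma_1)$ is nonconstant, and its mean is
\[
\mu'(\alpha)+\frac{1-\theta}{\theta}\mu''(\alpha)=\frac{\mu_1(\alpha)}{\theta}=0.
\]
Thus Section \ref{s:cov} applies.

Let $M=\lfloor\theta t/4\rfloor$. Discard the event, of probability at most $Ce^{-ct}$, that at most $M$ of the first $\lfloor t\rfloor$ tosses succeed. Choose $m\le M$ minimizing $\eta_m$. This choice depends only on $\gamma_1,\gamma_2,\dots$. Condition on all variables other than $\zeta,u_1,\dots,u_m$. The law of $\xi_t$ becomes $\delta_{\gamma_0}*\ell_m*\delta_{\gamma^*}$ for some $\gamma^*\in G$.

If $n\in E$ and $|n|\le r$, then $\gamma_0^{-1}n\gamma_0=\exp V$ with $\|V\|\le\rho:=e^{C(r+|\gamma_0|)}$. Replace $\ell_m$ by $\inf_{\|V\|\le\rho}\ell_m(\exp(V)\,\cdot)$, and average over the conditioning. This defines a measure $\nu$ below every such $\delta_n*\mu_t$. By Lemma \ref{l:smooth},
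\[
1-\nu(G)\le Ce^{-ct}+\E\min\big(1,e^{C(r+|\gamma_0|)}\eta^c\big),\qquad\eta=\min_{m\le M}\eta_m.
\]
For $a\ge0$, Proposition \ref{p:eta} gives
\[
\E\min(1,e^a\eta^c)=\int_0^\infty e^{-s}\,\PP(\eta>e^{-(a+s)/c})\,ds\le\frac{C(1+a)}{\sqrt M}.
\]
Since $\gamma_0$ is independent of $\eta$, the bound on the mass follows. It controls the first term of \eqref{e:TV}, and inversion gives the second.
\end{proof}

\begin{cor}\label{c:doeblin}
For each $a\ge1$ there are $N,b\ge1$ and $c>0$ with the following property. For every $R\ge1$, some probability measure $\beta$ on $\{|g|\le bR\}$ satisfies
\[
\delta_x*\mu_{NR^2}\ge c\beta\qquad\text{whenever }|x|\le aR.
\]
\end{cor}

\begin{proof}
Let $\bar\beta$ be normalized Haar measure on the ball of radius $R$ in $\bar G$, whose volume is $\bar V(R)$. By \eqref{e:gauss}, the projection of $\delta_x*\mu_{R^2}$ dominates $2c_1\bar\beta$, with $c_1=c_1(a)>0$.

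Let $\mu^\circ$ be the restriction of $\mu_{R^2/2}$ to $\{|g|\le a'R\}$. By Lemma \ref{l:diff}, it omits mass at most $C/a'^2$. By \eqref{e:gauss}, the projection of $\mu_{R^2}-\mu^\circ*\mu^\circ$ then has density at most $C/(a'^2\bar V(R))$. For a large fixed $a'$, there is therefore a measure $0\le\vartheta_x\le\delta_x*\mu_{R^2}$, carried by $\{|g|\le(a+2a')R\}$, whose projection is exactly $c_1\bar\beta$.

Choose a Borel section $\varsigma$ over the support of $\bar\beta$ with $|\varsigma|\le R$. Then $\vartheta_x$-almost every $g$ equals $\varsigma(\bar g)n$, with $n\in E$ and $|n|\le r:=(a+2a'+1)R$. For a large fixed $N$, Proposition \ref{p:minor} at time $(N-1)R^2$ gives $\nu$ of mass at least $1/2$. Hence
\[
\delta_x*\mu_{NR^2}\ge\vartheta_x*\mu_{(N-1)R^2}\ge c_1(\varsigma_*\bar\beta)*\nu.
\]
Finally, $\nu\le\mu_{(N-1)R^2}$. By Lemma \ref{l:diff}, its restriction to a ball of radius $CR$ has mass at least $1/4$. Restrict and normalize.
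\end{proof}

\section{Amenable Lie group inequalities}\label{s:upper}

\subsection{Logarithmic gradient of the heat kernel}

\begin{prop}\label{p:score}
For $1<q<\infty$ and $t\ge1$, $\sigma_q(t)\le Ct^{-1/(2q)}$.
\end{prop}

\begin{proof}
By Lemma \ref{l:soft}, assume $t\ge2$. For $1\le s\le t/2$, define an operator on $\mathcal F_s$-measurable variables by
\[
\mathcal T_s\phi=\E\big[\,\phi-\E[\phi\mid\bar\xi_s]\;\big|\;\xi_t\big].
\]
Its norm on $L^\infty$ is at most $2$. If $|f|\le1$ and $F=P_{t-s}f$, then
\[
\E[f(\xi_t)\mathcal T_s\phi]=\E\big[\phi\,\big(F(\xi_s)-\E[F(\xi_s)\mid\bar\xi_s]\big)\big].
\]
Let $\xi'$ be a conditionally independent copy of $\xi_s$ given $\bar\xi_s$. Since $\xi_s^{-1}\xi'\in E$, \eqref{e:TV} gives
\[
|F(\xi_s)-F(\xi')|\le C(1+|\xi_s|+|\xi'|)/\sqrt t.
\]
By Lemma \ref{l:diff}, $\|\mathcal T_s\|_{L^2\to L^1}\le C(s/t)^{1/2}$. Riesz--Thorin interpolation yields
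\[
\|\mathcal T_s\|_{L^{2q}\to L^q}\le C(s/t)^{1/(2q)}.
\]

Let $\bar\psi_s$ be the analogue of $\psi_s$ on $\bar G$. The definition and the semigroup property give
\[
\psi_t(\xi_t)=\E[\psi_s(\xi_s)\mid\xi_t],\qquad\bar\psi_s(\bar\xi_s)=\E[\psi_s(\xi_s)\mid\bar\xi_s],
\]
and the first identity also holds on $\bar G$. Put $\phi_{-1}=\psi_1(\xi_1)$, and $\phi_j=\bar\psi_{2^j}(\bar\xi_{2^j})$ for $j\ge0$. Then $\phi_j=\E[\phi_{j-1}\mid\bar\xi_{2^j}]$. Theorem \ref{t:BY} and Lemma \ref{l:soft} give $\|\phi_j\|_{2q}\le C2^{-j/2}$.

Choose $J$ with $t/4<2^J\le t/2$. By telescoping,
\[
\psi_t(\xi_t)=\sum_{j=0}^J\mathcal T_{2^j}\phi_{j-1}+\E[\phi_J\mid\xi_t].
\]
Since $q>1$, it follows that
\[
\sigma_q(t)\le C\sum_{j\ge0}2^{-j/2}(2^j/t)^{1/(2q)}+Ct^{-1/2}\le Ct^{-1/(2q)}.\qedhere
\]
\end{proof}

\subsection{Poincar\'e inequality}

\begin{prop}\label{p:poinc}
For $t\ge1$, $\Lambda_p(t)\le Ct^{(p+1)/2}$.
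\end{prop}

\begin{proof}
Fix $f\in C_c^\infty(G)$ and write $\Gamma_s=(P_s|\nabla f|^p)^{1/p}$. For $F=|f(x\,\cdot)-f(x)|$, one has $\frac{d}{du}\mu_u(F)=-\frac12\int\nabla F\cdot\nabla p_u$. Hence
\begin{equation}\label{e:flux}
P_s|f-f(x)|(x)\le\frac12\int_0^s\sigma_q(u)\Gamma_u(x)\,du.
\end{equation}
For $s\ge1$, Lemma \ref{l:soft} and Proposition \ref{p:score} give $\int_0^s\sigma_q\le Cs^{(p+1)/(2p)}$.

Let $\beta_R,N_1,b$ come from Corollary \ref{c:doeblin} with $a=3$, and let $\beta_R',N_2$ come from it with $a=2b+1$. Set $N=4N_1+N_2$. By Lemma \ref{l:diff}, there is $R_0\ge1$ such that
\begin{equation}\label{e:ball}
\PP\Big(\sup_{s\le8NR^2}|\xi_s|<R\Big)\ge c\qquad(R\ge R_0).
\end{equation}
For $R\ge R_0$, define
\[
f_R(x)=\int f(xg)\,d\beta_R(g),\qquad O_R(x)=\sup_{|h|\le R}|f_R(xh)-f_{2R}(x)|.
\]

\emph{Step 1: comparison of averages.} The claim is that
\begin{equation}\label{e:osc}
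O_R(x)\le CR^{1+1/p}\,\Gamma_s(xh')\qquad(|h'|\le R,\ NR^2\le s\le8NR^2).
\end{equation}
By left invariance take $x=e$. Let $\pi$ be either $\delta_h*\beta_R$, with $|h|\le R$, or $\beta_{2R}$. Then
\begin{equation}\label{e:dom}
\pi\le C\,\delta_{h'}*\mu_{s'}\qquad(4N_1R^2\le s'\le8NR^2).
\end{equation}
Indeed, in the first case run the diffusion from $h'$ for time $s'-N_1R^2$. By \eqref{e:ball}, it is then within $3R$ of $h$ with probability at least $c$, and Corollary \ref{c:doeblin} applies to the remaining time. The second case is the same, with $e$ and $2R$ in place of $h$ and $R$.

The measure $\pi$ is carried by $\{|g|\le(2b+1)R\}$. The choice of $\beta_R'$, followed by \eqref{e:flux} and Jensen's inequality, gives
\begin{align*}
|\pi(f)-\beta_R'(f)|&\le C\int P_{N_2R^2}|f-f(g)|(g)\,d\pi(g)\\
&\le C\int_0^{N_2R^2}\sigma_q(u)\,\pi\big(P_u|\nabla f|^p\big)^{1/p}\,du.
\end{align*}
By \eqref{e:dom} with $s'=s-u$, this is at most $CR^{1+1/p}\Gamma_s(h')$. Comparing the two choices of $\pi$ proves \eqref{e:osc}.

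\emph{Step 2: one scale.} Put $U=6NR^2$. The claim is that
\begin{equation}\label{e:scale}
\|f_R(\xi_U)-f_{2R}(e)\|_p\le CR^{1+1/p}\,\Gamma_{8NR^2}(e).
\end{equation}
Let $\tau_0=0$. Let $\tau_{i+1}$ be the smaller of $\tau_i+R^2$ and the first time after $\tau_i$ at which $\xi$ is at distance $R$ from $\xi_{\tau_i}$. Then
\[
|f_R(\xi_U)-f_{2R}(e)|\le3\sum_{\tau_i<U}O_R(\xi_{\tau_i}).
\]
Set $Z_i=1_{\{\tau_i<U\}}O_R(\xi_{\tau_i})(\tau_{i+1}-\tau_i)$. By \eqref{e:ball}, the last sum is at most $CR^{-2}\sum\E[Z_i\mid\mathcal F_{\tau_i}]$. The dual form of Doob's inequality states that
\[
\Big\|\sum\E[Z_i\mid\mathcal F_{\tau_i}]\Big\|_p\le p\,\Big\|\sum Z_i\Big\|_p.
\]
On the other hand, \eqref{e:osc} gives
\[
\sum Z_i\le CR^{1+1/p}\int_0^{U+R^2}\Gamma_{8NR^2-s}(\xi_s)\,ds.
\]
For every $s$, the integrand has $L^p$ norm $\Gamma_{8NR^2}(e)$. This proves \eqref{e:scale}.

\emph{Step 3: summation.} Bounded times are covered by Lemma \ref{l:soft}, so let $t\ge2NR_0^2$. For the values $R=2^{-j}(t/2N)^{1/2}\ge R_0$, $j\geq0$, put $M_R=f_R(\xi_{t-2NR^2})$. Applying \eqref{e:scale} conditionally on $\mathcal F_{t-8NR^2}$ gives, for $j\ge1$,
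\[
\|M_R-M_{2R}\|_p\le CR^{1+1/p}\,\Gamma_t(e).
\]
For the largest $R$, the variable $M_R$ is constant. For the smallest $R$, the time $s=2NR^2$ is bounded, and $\beta_R\le C\mu_s$ by \eqref{e:dom}. Lemma \ref{l:soft}, applied conditionally on $\mathcal F_{t-s}$, then gives $\|f(\xi_t)-M_R\|_p\le C\Gamma_t(e)$.

Summing the geometric series shows that $f(\xi_t)$ is within $Ct^{(p+1)/(2p)}\Gamma_t(e)$ of a constant in $L^p$. Replacing this constant by the mean costs at most a factor $2$.
\end{proof}

\subsection{$L^p$-type gradient estimate}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Theorem \ref{t:BY} covers polynomial growth, and also $t\le1$. Otherwise pass to the universal cover. By \eqref{e:product} and Propositions \ref{p:score} and \ref{p:poinc},
\[
K_p(t)\le Ct^{-(p-1)/2}\,t^{(p+1)/2}=Ct.\qedhere
\]
\end{proof}

\section{Lower bounds and extremal groups}\label{s:lower}

On any connected Lie group, integrate \eqref{e:Ip} along a horizontal curve from $e$ to a fixed point $x$, and apply \eqref{e:H2}. For $f\in\mathcal A$ and $t\ge1$, this gives
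\begin{equation}\label{e:test}
|P_tf(x)-P_tf(e)|^p\le C_xK_p(t)\,\mu_{t+1}(|\nabla f|^p).
\end{equation}

\subsection{Amenable groups of exponential growth}\label{s:lowam}
Let $W=\fe/\fe'$ be an irreducible quotient of the module $\fe/[\fe,\fe]$, and call its weight $z$. This weight is nonzero. The spectral decomposition of $\ad T$ shows that $\g/\fe'$ is the semidirect product of $W$ with the image of $\g_0$. Hence $G$ acts on the Euclidean space $W$ by similarities,
\[
g\cdot v=e^{z(g)}k(g)v+y(g),\qquad k(g)\text{ orthogonal}.
\]
For $V\in\fe$, the element $\exp V$ translates by the image of $V$ in $W$. The elements $\exp(sT)$ fix $0$. Moreover $|\nabla z|\le C$, $|\nabla y|\le Ce^z$ and $\|y(g)\|\le Ce^{C|g|}$.

A central element of $G$ commutes with all translations and with a strict contraction, so it acts trivially. Functions of $z$ and $y$ thus descend to every connected group with Lie algebra $\g$. The lower bounds obtained from them hold on all these groups. The test functions below are related to the harmonic functions of linear growth on affine groups studied in \cite{MY}.

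\begin{lem}\label{l:anti}
Let $V,V'\in\fe$, and put $l=\log(2+\|V\|)$ and $l'=\log(2+\|V'\|)$. For a Borel function $F\ge0$, consider the conditions, for all $g\in G$ and $n\ge1$,
\[
\text{\rm(L)}\ \ \sum_{i=0}^{n-1}F(\exp(iV)g)\le C_0\sqrt n,\qquad
\text{\rm(R)}\ \ \sum_{i=0}^{n-1}F(g\exp(iV'))\le C_0\sqrt n.
\]
Let $t\ge3$.
\begin{enumerate}
\item[(i)] Condition {\rm(L)} implies $\mu_t(F)\le CC_0l\,t^{-1/2}$, and {\rm(R)} implies the same with $l'$.
\item[(ii)] Together they imply $\mu_t(F)\le CC_0ll'\,t^{-1}$.
\item[(iii)] If in addition $F$ vanishes unless $z$ lies in a given interval of length one, then $\mu_t(F)\le CC_0ll'\,t^{-3/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi_i$ be the uniform measure on $\{\exp(nV):0\le n<2^i\}$, and put $d_i=\frac12(\delta_e-\delta_{\exp(2^iV)})$. Then $\pi_i-\pi_{i+1}=\pi_i*d_i=d_i*\pi_i$. Define $\pi_j'$ and $d_j'$ likewise from $V'$. Under both conditions,
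\[
F_{ij}(g):=\iint F(ngn')\,d\pi_i(n)\,d\pi_j'(n')\le C_02^{-\max(i,j)/2}.
\]
Telescoping therefore gives
\[
\mu_t(F)=\sum_{i,j\ge0}\big((d_i*\mu_{t/3})*\mu_{t/3}*(\mu_{t/3}*d_j')\big)(F_{ij}).
\]
By \eqref{e:TV} and Lemma \ref{l:alg}(i), the outer factors have total variation at most $C(1+i)l/\sqrt t$ and $C(1+j)l'/\sqrt t$. Summation proves (ii), and telescoping on one side only proves (i).

In case (iii), $F_{ij}$ has the same support restriction, because $z$ vanishes on $E$. Under the middle factor, $z$ is Gaussian with variance $ct$. This contributes a further factor $Ct^{-1/2}$.
\end{proof}

For $a\ge1$, let $x_a=\exp(-aT/z(T))$, $z_s=z(x_a\xi_s)$ and $y_s=y(x_a\xi_s)$. Then $y_0=0$, and $z_s$ is a nondegenerate Brownian motion started at $-a$.

\begin{lem}\label{l:survive}
There are $b,c_0>0$, independent of $a$, such that for $t\ge4a^2$ the following event has probability at least $c_0a/\sqrt t$:
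\[
\|y_t\|\le b,\qquad z_t\le-5\sqrt t,\qquad z_{s'}-z_s\le\sqrt t\quad(0\le s\le s'\le t).
\]
\end{lem}

\begin{proof}
Let $\Omega_s=\{\max_{u\le s}z_u<0\}$. The process $z$ reaches $-\sqrt t$ before $0$ with probability $a/\sqrt t$. Conditioned on this, $-z$ is a constant multiple of a three-dimensional Bessel process, and it arrives by time $t/2$ with probability at least $c$. With probability at least $c$, the path then stays for time $t$ within $\sqrt t/4$ of the line of slope $-10/\sqrt t$ through the arrival point. So $\Omega_t$ and both conditions on $z$ hold with probability at least $ca/\sqrt t$.

By Markov's inequality, it suffices to prove
\begin{equation}\label{e:ymean}
\E[\,\|y_t\|;\Omega_t]\le Ca/\sqrt t.
\end{equation}
Let $n=\lceil t\rceil$, $t_i=it/n$ and $\zeta_i=\xi_{t_i}^{-1}\xi_{t_{i+1}}$. Then $\|y_t\|\le C\sum_{i<n}e^{z_{t_i}}e^{C|\zeta_i|}$. Given $\mathcal F_{t_{i+1}}$, the probability of remaining negative until $t$ is at most $C(1+|z_{t_i}|+|\zeta_i|)(n-i)^{-1/2}$.

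By reflection, the density of $z_s$ on $\Omega_s$ at a point $u<0$ is at most $Ca|u|s^{-3/2}$. Hence
\[
\E[e^{z_{t_i}}(1+|z_{t_i}|);\Omega_{t_i}]\le Ca(1+i)^{-3/2}.
\]
Since $\sum_{i<n}(1+i)^{-3/2}(n-i)^{-1/2}\le Cn^{-1/2}$, \eqref{e:ymean} follows.
\end{proof}

Fix $V_0\in\fe$ projecting to a unit vector of $W$. Fix a smooth $\phi:W\to[0,1]$ which equals $1$ for $\|y\|\le b$ and $0$ for $\|y\|\ge2b$. Lemma \ref{l:anti}(i), with $V=V_0$, gives $\mu_t(\phi(y))\le C_1/\sqrt t$. Now fix $a$ with $c_0a/2\ge C_1+1$. By \eqref{e:test}, for large $t$,
\begin{equation}\label{e:key}
K_p(t)\ge\frac{c\,t^{-p/2}}{\mu_{t+1}(|\nabla f|^p)}
\quad\text{if}\quad f\in\mathcal A,\quad0\le f\le\phi(y),\quad P_tf(x_a)\ge\frac{c_0a}{2\sqrt t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Put
\begin{equation}\label{e:I}
I=\int_0^{\sqrt t}(1+r)^{1-q}\,dr,\qquad\text{so that}\qquad t^{(3-p)/2}I^{p-1}\asymp\omega_p(t).
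\end{equation}
Choose a smooth nondecreasing $\varphi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[\sqrt t,\infty)$, with $\varphi'(r)\le C(1+r)^{1-q}/I$ for $r\geq0$. By Lemma \ref{l:survive}, $f=\varphi(-z)\phi(y)$ is admissible in \eqref{e:key}. With $r=-z$,
\[
|\nabla f|\le\frac CI\,1_{\{\|y\|\le2b,\ r\ge0\}}\Big((1+r)^{1-q}1_{\{r\le\sqrt t\}}+re^{-r}\Big).
\]
Lemma \ref{l:anti}(iii), with $V=V_0$ and $V'=e^jV_0$, gives
\[
\mu_{t+1}(\|y\|\le2b,\ j\le r\le j+1)\le C(1+j)t^{-3/2}\qquad(j\ge0).
\]
Since $p(q-1)=q$, summation yields $\mu_{t+1}(|\nabla f|^p)\le CI^{1-p}t^{-3/2}$. Now apply \eqref{e:key} and \eqref{e:I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poinc} in the amenable case]
The upper bound is Proposition \ref{p:poinc}. For the lower bound, let
\[
F=\tfrac12\log(e^{2z}+\|y\|^2),\qquad\Theta=(1+e^{-2z}\|y\|^2)^{-1/2}.
\]
Then $F(e)=0$ and $|\nabla F|\le C\Theta\le C$. The function $\Theta$ satisfies (R) with $V'=V_0$, so $\mu_t(\Theta)\le C/\sqrt t$.

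Lemma \ref{l:anti}(i), with $V=e^{2\epsilon\sqrt t}V_0$, gives
\[
\mu_t(F\le2\epsilon\sqrt t)\le\mu_t(\|y\|\le e^{2\epsilon\sqrt t})\le C(\epsilon+t^{-1/2})\le\tfrac12
\]
for a small fixed $\epsilon$ and large $t$. On the other hand, $F(g)\le C|g|$, so $\mu_t(F\le\epsilon\sqrt t)\ge c$ by Lemma \ref{l:diff}.

Let $f=\varphi(F/(\epsilon\sqrt t))$, where $\varphi$ is smooth and equals $0$ below $1$ and $1$ above $2$. Then $\mu_t(|f-\mu_t(f)|^p)\ge c$, while $\mu_t(|\nabla f|^p)\le Ct^{-(p+1)/2}$.
\end{proof}

\subsection{Non-amenable groups}

\begin{proof}[Proof of Theorem \ref{t:main}(3) and of the rest of Theorem \ref{t:poinc}]
The upper bounds follow from Theorem \ref{t:BY} and Lemma \ref{l:soft}. The function $\sigma_q$ is nonincreasing, because $\psi_t(\xi_t)=\E[\psi_s(\xi_s)\mid\xi_t]$ for $s\le t$. By \eqref{e:product}, it therefore suffices to bound $K_p$ from below.

The algebra $\g$ has a noncompact simple quotient $\mathfrak s$. Some $g\in G$ acts diagonalizably on $\mathfrak s$ with positive eigenvalues, the largest of which exceeds $1$. If that eigenvalue has multiplicity $d$, then $g$ has a simple dominant eigenvalue on $\bigwedge^d\mathfrak s$. Let $\mathcal W$ be the irreducible summand containing it. Then $\dim\mathcal W\ge2$, since $\mathfrak s$ has no characters. The action on $\mathcal W$ is strongly irreducible, since $G$ is connected.

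Let $\delta$ be the sine distance on the projective space of $\mathcal W$. Le Page's contraction theorem \cite[Part A, Chapter V]{BL} applies to products of independent identically distributed matrices which have an exponential moment and generate a strongly irreducible semigroup containing an element with a simple dominant eigenvalue. It gives
\begin{equation}\label{e:LP}
\sup_{v,v'}\E\,\delta(\xi_tv,\xi_tv')\le Ce^{-ct}.
\end{equation}
For a fixed line $v$, it follows that $\xi_tv$ is Cauchy in mean. Call its limit law $\nu$. If $\nu$ were $G$-invariant, \eqref{e:LP} would force $\iint\delta\,d\nu\,d\nu=0$, and there would be an invariant line. So there are $x\in G$ and a smooth $\phi$ with $\int\phi(xv')\,d\nu(v')\ne\int\phi\,d\nu$.

Let $F(g)=\phi(gv)$ and $f=P_1F\in\mathcal A$. Then $P_tf(x)-P_tf(e)$ has a nonzero limit. By \eqref{e:H1},
\[
|\nabla f|(g)\le CP_2|F-F(g)|(g)\le C\,\E\,\delta(g\xi_2v,gv).
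\]
Thus $\mu_{t+1}(|\nabla f|^p)\le Ce^{-ct}$ by \eqref{e:LP}, and \eqref{e:test} completes the proof.
\end{proof}

\subsection{Two solvable groups}

\subsubsection{The split oscillator group}

\begin{proof}[Proof of Theorem \ref{t:sharp}(1)]
Only the lower bound remains. Take $T=X_1$, so that $E=\{z=0\}$. The coordinates $z,y$ give an action on $W=\R$ as in Section \ref{s:lowam}. Define
\[
\Theta_1=(1+v^2)^{-1/2},\qquad\Theta_2=\Big(\frac{1+v^2}{1+v^2+w^2}\Big)^{1/2},\qquad h=-z+\log\Theta_2.
\]
Direct differentiation gives
\[
|X_1h|\le\Theta_1^2+\Theta_2^2,\qquad|X_2h|\le\Theta_2,\qquad|X_3h|\le\Theta_1.
\]
Let $f=\phi(y)\varphi(h/\sqrt t)$, where $\varphi$ increases smoothly from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. Since $\varphi(s)\le Cs_+$ and $e^zh_+\le e^{z+h}=\Theta_2$,
\[
|\nabla f|\le Ct^{-1/2}(F_1+F_2),\qquad F_1=1_{\{|y|\le2b\}}\Theta_1,\quad F_2=1_{\{|y|\le2b,\ |v|\ge1\}}\Theta_2.
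\]

Left multiplication by $\exp(iX_2)$ adds $i$ to $y$ and changes nothing else. So $F_1$ and $F_2$ satisfy (L). Right multiplication by $\exp(iX_3)$ adds $i$ to $v$, so $F_1$ satisfies (R). Right multiplication by $\exp(iX_2)$ fixes $v$ and adds $iv$ to $w$, so $F_2$ satisfies (R). Both functions are bounded by $1$. Lemma \ref{l:anti}(ii) gives
\[
\mu_{t+1}(|\nabla f|^p)\le Ct^{-p/2-1}.
\]

For the diffusion started at $x_a$,
\[
v_s=\int_0^se^{z_s-z_u}\,db^3_u,\qquad w_t=\int_0^tv_s\,db^2_s.
\]
Given any path $z$ as in Lemma \ref{l:survive}, the conditional second moment of $w_t$ is at most $t^2e^{2\sqrt t}$. After removing a set of probability at most $t^2e^{-2\sqrt t}$ from the event of that lemma, one therefore has $|w_t|\le e^{2\sqrt t}$. On what remains,
\[
h(x_a\xi_t)\ge-z_t-\tfrac12\log(1+w_t^2)\ge\sqrt t,
\]
and so $f(x_a\xi_t)=1$. Hence \eqref{e:key} applies for large $t$, and $K_p(t)\ge ct$.
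\end{proof}

\subsubsection{Translations and dilations of the plane}

\begin{proof}[Proof of Theorem \ref{t:sharp}(2)]
Only the upper bound remains. Let $t\ge1$ and $f\in C_c^\infty(G)$. The group law is $(z,y)(z',y')=(z+z',y+e^zy')$, and $dg=dz\,dy$. The components of $\nabla P_tf(e)$ are $\int(\partial_zf+y\cdot\partial_yf)p_t$ and $\int(\partial_{y_i}f)p_t$. It is therefore enough to estimate $\int(v\cdot\partial_yf)p_t$, where $v$ is either a constant unit vector or $y$.

The operator $e^zLe^{-z}-1$ is the Laplacian of hyperbolic $3$-space. The classical formula for its heat kernel gives
\[
p_t=(2\pi t)^{-3/2}e^{-z}\frac{d}{\sinh d}\,e^{-d^2/2t},\qquad\cosh d=e^m\cosh(z-m),
\]
where $m=\frac12\log(1+\|y\|^2)$. Put $\rho=1+m+|z-m|$. Then $|d-\rho|\le C$, and up to bounded factors
\begin{equation}\label{e:pH}
p_t=t^{-3/2}\rho\,\exp\big(-2m-2(z-m)_+-\rho^2/2t+O(\rho/t)\big).
\end{equation}
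Differentiation of the exact formula gives
\[
\partial_y\log p_t=-\frac{2\kappa y}{e^{2z}+e^{2m}},\qquad
\kappa=\Big(\coth d-\frac1d+\frac dt\Big)\coth d=1+O\Big(\frac1\rho+\frac\rho t\Big).
\]
For both choices of $v$, it follows that
\begin{equation}\label{e:divH}
|\dv_y(vp_t)|\le Cp_t\big(e^{-m}+e^{-2(m-z)_+}+\rho^{-1}+\rho/t\big).
\end{equation}

Let $\bar f(y)=\int_0^1f(m(y)+s,y)\,ds$. Then
\[
\int(v\cdot\partial_yf)p_t=\int(v\cdot\partial_y\bar f)p_t-\int(f-\bar f)\dv_y(vp_t).
\]
Since $\|v\|\le e^m$ and $\|\partial_ym\|\le e^{-m}$, one has $|v\cdot\partial_y\bar f|\le C\int_m^{m+1}|\nabla f|\,dz$. Also, $|f(z',y)-\bar f(y)|$ is at most the integral of $|\nabla f|$ over the union of $[m,m+1]$ and the interval between $m$ and $z'$. By Fubini's theorem,
\[
\Big|\int(v\cdot\partial_yf)p_t\Big|\le C\int|\nabla f|\,\Psi\,dz\,dy,
\]
where
\[
\Psi=\int_{H_z}|\dv_y(vp_t)|\,dz'+1_{\{|z-m|\le1\}}\int_\R\big(p_t+|\dv_y(vp_t)|\big)\,dz'.
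\]
Here $H_z$ is the half-line starting at $z$ and pointing away from $m$.

For $n=0,1,2$, the integral $\int_\rho^\infty s^ne^{-s^2/2t+Cs/t}\,ds$ is at most $Ce^{-\rho^2/2t+C\rho/t}$ times $\sqrt t$, $t$ and $t(\rho+\sqrt t)$, respectively. So \eqref{e:pH} and \eqref{e:divH} give
\[
\frac\Psi{p_t}\le Ce^{C\rho/t}\Big(1+\frac{\sqrt t+te^{-m}+t1_{\{|z-m|\le1\}}}\rho\Big).
\]
Radial integration replaces $dy$ by $2\pi e^{2m}dm$. With $I$ as in \eqref{e:I},
\[
\int(\Psi/p_t)^q\,d\mu_t\le C+Ct^{-3/2}\int_1^\infty\big(t^{q/2}\rho^{2-q}+t^q\rho^{1-q}\big)e^{-\rho^2/4t}\,d\rho\le Ct^{q-3/2}I.
\]
H\"older's inequality now gives $K_p(t)\le C(t^{q-3/2}I)^{p-1}\asymp\omega_p(t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBBC} D. Bakry, F. Baudoin, M. Bonnefont, and D. Chafa\"i, \emph{On gradient bounds for the heat kernel on the Heisenberg group}, J. Funct. Anal. \textbf{255} (2008), 1905--1938.

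\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math., vol. 1123, Springer, 1985, pp. 177--206.

\bibitem{BY} F. Baudoin and G. Yang, \emph{Li--Yau inequalities on Dirichlet spaces}, arXiv:2612.09973 (2026).

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, and A. Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. \textbf{43} (2015), 2332--2373.

\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.

\bibitem{BTZ} J. Brieussel, R. Tessera, and T. Zheng, \emph{Concentration inequalities for maximal displacement of random walks on groups of polynomial growth}, arXiv:2601.19417 (2026).

\bibitem{CW} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

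\bibitem{DM} B. K. Driver and T. Melcher, \emph{Hypoelliptic heat kernel inequalities on the Heisenberg group}, J. Funct. Anal. \textbf{221} (2005), 340--365.

\bibitem{El} N. Eldredge, \emph{Gradient estimates for the subelliptic heat kernel on H-type groups}, J. Funct. Anal. \textbf{258} (2010), 504--533.

\bibitem{G73} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{G80} Y. Guivarc'h, \emph{Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire}, Ast\'erisque \textbf{74} (1980), 47--98.

\bibitem{HL} J.-Q. Hu and H.-Q. Li, \emph{Gradient estimates for the heat semigroup on H-type groups}, Potential Anal. \textbf{33} (2010), 355--386.

\bibitem{J} J. W. Jenkins, \emph{Growth of connected locally compact groups}, J. Funct. Anal. \textbf{12} (1973), 113--127.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

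\bibitem{Li} H.-Q. Li, \emph{Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe de Heisenberg}, J. Funct. Anal. \textbf{236} (2006), 369--394.

\bibitem{MZ} S.-C. Mao and Y. Zhang, \emph{On gradient estimates of the heat semigroups on step-two Carnot groups}, arXiv:2405.08605 (2024).

\bibitem{M} T. Melcher, \emph{Hypoelliptic heat kernel inequalities on Lie groups}, Stochastic Process. Appl. \textbf{118} (2008), 368--388; arXiv:math/0508420.

\bibitem{MY} T. Meyerovitch and A. Yadin, \emph{Harmonic functions of linear growth on solvable groups}, Israel J. Math. \textbf{216} (2016), 149--180.

\bibitem{NP} I. Nourdin and G. Poly, \emph{Convergence in total variation on Wiener chaos}, Stochastic Process. Appl. \textbf{123} (2013), 651--674.

\bibitem{Nu} E. Nummelin, \emph{A splitting technique for Harris recurrent Markov chains}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 309--318.

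\bibitem{O} D. V. Osin, \emph{Exponential radicals of solvable Lie groups}, J. Algebra \textbf{248} (2002), 790--805.

\bibitem{Th} R. Thompson, \emph{The rate of escape of random walks on polycyclic and metabelian groups}, arXiv:1010.0983 (2010).

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste, and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge Tracts in Mathematics, vol. 100, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
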